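# Bulk singular vectors of sparse random rectangular matrices: Sharp thresholds for delocalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be the centered and rescaled bi-adjacency matrix of the bipartite Erdős–Rényi graph $\mathbb G(n,m,d/\sqrt{mn})$, with $N=n+m$ and fixed aspect ratio $\gamma\ge1$. Dumitriu and Wang proved that its bulk singular vectors satisfy $\|w\|_\infty^2\le N^{-1+o(1)}$ down to $d\asymp\sqrt{\log N}\log\log N$. We find the sharp threshold, including its constant. Put $\lambda_\star=\gamma^{1/4}\sqrt{\log N}/d$. Above $\lambda_\star$, every singular vector in the Marčenko–Pastur bulk satisfies the Gaussian-order bound $\|w\|_\infty^2\le C\log N/N$. Below $\lambda_\star$, localized singular vectors occur at an asymptotically dense set of bulk singular values. On the giant component, the sharp threshold for delocalization is $\lambda_\star/\sqrt2$.

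The proofs have two main inputs: (1) an averaged local law at the scale $\log N/N$; (2) a small-ball estimate showing that the large coordinates of a singular vector lie mostly on vertices of low degree.

## 1. Introduction

The eigenvectors of a dense random matrix are spread evenly over all coordinates. Sparsity eventually destroys this property, because a sparse random graph contains small subgraphs that carry eigenvectors of their own. Call a unit vector $w\in\mathbb R^N$ *delocalized* if $\|w\|_\infty^2=N^{-1+o(1)}$, and *localized* if $\|w\|_\infty\asymp1$. For the Erdős–Rényi graph of mean degree $d$, Alt, Ducatez, and Knowles [1] showed that delocalization of all bulk eigenvectors away from zero breaks down at the scale $d\asymp\sqrt{\log N}$.

This paper concerns the bipartite graph. Dumitriu and Wang [5] proved that all its bulk singular vectors are delocalized when $C\sqrt{\log N}\log\log N\le d\le B\log N$. Their theorem leaves two questions.

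1. At exactly which sparsity, depending on the singular value, does delocalization fail?
2. Can the factor $N^{o(1)}$ be replaced by $\log N$, as for Gaussian matrices, all the way to that point?

Each question has its own obstacle. When $d\asymp\sqrt{\log N}$, the error $(\log N/d^2)^{1/3}$ in the local law of [5] no longer vanishes, and some vertices are adjacent to order $d$ leaves. The Gaussian-order bound requires resolvent estimates at height $\log N/N$, where the usual large-deviation bounds for sparse quadratic forms are too weak.

The contributions are as follows.

1. *Bulk delocalization.* The bound $C\log N/N$ holds for all bulk singular vectors above an explicit threshold $\lambda_\star$ (Theorem 1.2).
2. *The giant component.* Delocalization persists there down to $\lambda_\star/\sqrt2$ (Theorem 1.3).
3. *Transition boundaries.* Both thresholds are sharp (Theorem 1.4). Isolated stars determine the first, and star-tuning forks determine the second.

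### 1.1. Bipartite Erdős–Rényi graph

The graph $\mathcal G$ has vertex set $\mathcal V=\mathcal V_1\sqcup\mathcal V_2$, with $|\mathcal V_1|=n$, $|\mathcal V_2|=m$ and $N=n+m$. Each edge between the classes is present independently with probability $p=d/\sqrt{mn}$.

**Assumption 1.1.** The ratio $\gamma\ge1$ is fixed, $n=\lfloor\gamma m\rfloor$, $d\to\infty$, and $p\to0$.

This assumption is in force throughout. Put $\vartheta=\gamma^{1/4}$, $c_1=\vartheta^{-2}$ and $c_2=\vartheta^2$. The mean degree in $\mathcal V_j$ is $c_jd(1+O(1/N))$. Let $A$ be the adjacency matrix, and set
$$
H=\frac{A-\mathbb EA}{\sqrt d}=\begin{pmatrix}0&X\\X^{\mathsf T}&0\end{pmatrix}.
$$
An eigenvector of $H$ with eigenvalue $\lambda>0$ consists of a left and a right singular vector of $X$ with singular value $\lambda$. Negative eigenvalues follow by symmetry.

The Marčenko–Pastur edges are $\lambda_{\rm L}=\vartheta-\vartheta^{-1}$ and $\lambda_{\rm R}=\vartheta+\vartheta^{-1}$. Fix $0<\kappa<\vartheta^{-1}$, and define the bulk and the threshold by
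$$
I=[\lambda_{\rm L}+\kappa,\lambda_{\rm R}-\kappa],\qquad \lambda_\star=\frac{\vartheta\sqrt{\log N}}{d}.
$$

We use one standard fact about components; see [5, Appendix C]. A bipartite Erdős–Rényi graph with comparable class sizes and diverging mean degree has, with probability $1-o(1)$, a component containing all but $o(N)$ vertices. We call the largest component of $\mathcal G$ the *giant*.

### 1.2. Bulk delocalization

**Theorem 1.2 (Delocalized phase).** *Fix $\varepsilon\in(0,1)$ and $\nu\ge0$. There is $C=C(\gamma,\kappa,\varepsilon,\nu)$ such that the following holds for large $N$, with probability at least $1-N^{-\nu-\varepsilon/10}$. Every unit eigenvector $w$ of $H$ whose eigenvalue satisfies $\lambda\in I$ and $\lambda^2\ge(1+\nu+\varepsilon)\lambda_\star^2$ obeys*
$$
\|w\|_\infty^2\le C\,\frac{\log N}{N}.
$$

If $d\gg\sqrt{\log N}$, then $\lambda_\star\to0$ and the whole bulk is covered for every $\nu$. Theorem 1.2 therefore contains the delocalization theorem of [5, Section 1.2].

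**Theorem 1.3 (Giant component).** *Fix $\varepsilon,\varsigma\in(0,1)$. With probability $1-o(1)$, every unit eigenvector $w$ of $H$ whose eigenvalue satisfies $\lambda\in I$ and $\lambda^2\ge(1+\varepsilon)\lambda_\star^2/2$ obeys $|w_x|^2\le N^{-1+\varsigma}$ at every vertex $x$ of the giant.*

### 1.3. Transition boundaries

**Theorem 1.4 (Localized vectors in the bulk).** *Fix $\varepsilon\in(0,1)$. With probability $1-o(1)$, the following hold for every integer $F$ such that $\lambda=\sqrt{F/d}\in I$.*

1. *If $\lambda^2\le(1-\varepsilon)\lambda_\star^2$, then $H$ has a unit eigenvector $w$ with eigenvalue $\lambda$ and $\|w\|_\infty^2=1/4$.*
2. *If $\lambda^2\le(1-\varepsilon)\lambda_\star^2/2$, then $w$ can be chosen with support in the giant.*

These values of $\lambda$ are spaced $O(1/d)$ apart. For $\gamma>1$ and $d=s\sqrt{\log N}$ with fixed $s$, it follows that all singular vectors are delocalized on every compact subset of the open bulk if and only if
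$$
s\ge\frac1{1-\gamma^{-1/2}}.
$$
On the giant, the corresponding constant is smaller by a factor $\sqrt2$.

The order $\log N/N$ is attained by Gaussian matrices, but we do not prove a matching lower bound for the sparse model. We also do not treat the spectral edges, or singular values within a factor $1+o(1)$ of either threshold.

### 1.4. Related literature

**Delocalization bounds.** For dense matrices, the order $\log N/N$ was obtained by Vu and Wang [12] and by Benigni and Lopatto [3]. For the Erdős–Rényi graph, the bound $N^{-1+o(1)}$ is due to He, Knowles, and Marcozzi [7] for $d\ge C\log N$. It was extended in [1] to the bulk away from zero for $d\ge C\sqrt{\log N}$, with a large constant $C$. Henheik and Knowles [8] reached the order $\log N/N$, in isotropic form, for $d\ge C(\log N)^2$. Bourgade, Cipolloni, Henheik, Huang, and Knowles [4] proved an energy-averaged local law and averaged delocalization for every diverging $d$. A preprint of Alt and Wald [2] also concerns the delocalized region of the bipartite graph. We could not consult its text and make no detailed comparison.

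**Stars and forks.** The tuning-fork obstruction comes from [1]. Its bipartite version, and the cancellation between identical components, appear in [5] for subgraphs of fixed size. Theorem 1.4 adapts these constructions. The new point is that nothing else obstructs delocalization earlier.

**Methods.** The small-ball argument uses characteristic functions in the manner of Esseen [6], and a distinction between sparse and spread vectors as in Rudelson and Vershynin [11]. Uniformity over vectors combines smoothing, as in Oliveira [10], with column-dependent mesh sizes, as in Livshyts [9]. Sampling of vertices and lower-tail bounds for the Schur complement are also used in [4].

### 1.5. Notation

We write $D_x$ for the degree of $x$, $e_x$ for a coordinate vector, and $\mathbf 1_J$ for the indicator vector of $J$. Restricted vectors are extended by zero when needed. The set $\overline U$ consists of $U$ and its neighbors, $A_U$ is the adjacency matrix induced on $U$, and $j'=3-j$. Unmarked norms are Euclidean or operator norms. Constants $c,C$ may depend on fixed parameters, and $N$ is always sufficiently large.

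### 1.6. Organization

Sections 2, 3 and 4 prove Theorems 1.2, 1.3 and 1.4. Appendix A contains the graph estimates. Appendix B proves the probabilistic inputs of Section 2.

## 2. The Delocalized Phase

### 2.1. Resolvent bound and bulk delocalization

Throughout, $z=E+\mathrm i\eta$ is deterministic, with $E\in I$ and $0<\eta\le1$, and $k=N\eta$. For $T\subset\mathcal V$, let $H^{(T)}$ be the minor on $T^c$. Let $G^{(T)}=(H^{(T)}-z)^{-1}$, padded with zeros, and $G=G^{(\emptyset)}$. The Schur and Ward identities are
$$
G^{(T\setminus\{x\})}_{xx}=\frac{-1}{z+\langle He_x,G^{(T)}He_x\rangle}\quad(x\in T),\qquad
\eta\|G^{(T)}f\|^2=\langle f,\operatorname{Im}G^{(T)}f\rangle .
$$
For $T'\subset T$, the difference $G^{(T')}-G^{(T)}$ has rank at most $|T|$ and norm at most $2/\eta$. Ward's identity gives $|\partial_\eta G_{uu}|\le|G_{uu}|/\eta$. Hence
$$
\sum_u|G^{(T')}_{uu}-G^{(T)}_{uu}|\le\frac{2|T|}{\eta},\qquad |G_{uu}(E+\mathrm i\eta)|\le2|G_{uu}(E+2\mathrm i\eta)|. \tag{2.1}
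$$

Put $R_T=(\operatorname{Im}G^{(T)})^{1/2}$, and $Q_T(v)=\|R_THv\|^2$ for $v\in\mathbb C^T$. Since $\|R_T\|\le\eta^{-1/2}$ and $\|R_T(H^{(T)}-E)\|\le\eta^{1/2}$, every $\psi\in\mathbb C^{\mathcal V}$ satisfies
$$
Q_T(\psi|_T)^{1/2}\le\eta^{1/2}\|\psi\|+\eta^{-1/2}\|((H-E)\psi)|_{T^c}\|. \tag{2.2}
$$

The limiting equations are
$$
1+(z+c_js_{j'})s_j=0,\qquad j=1,2. \tag{2.3}
$$
Eliminating $s_1$ gives $c_1zs_2^2+(z^2+c_1-c_2)s_2+z=0$. The two roots have product $1/c_1$. Neither is real: for $\eta>0$ their sum is nonreal, and for $\eta=0$ the discriminant $(E^2-\lambda_{\rm L}^2)(E^2-\lambda_{\rm R}^2)$ is negative. Thus (2.3) has a unique solution $(\mathfrak m_1,\mathfrak m_2)$ with nonnegative imaginary parts for $z\in I+\mathrm i[0,1]$. It is continuous there, and $\operatorname{Im}\mathfrak m_j\ge2s_0$ for a constant $s_0\in(0,1)$.

Write $\mathfrak m_u=\mathfrak m_j$ for $u\in\mathcal V_j$, and define
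$$
\Delta^{(T)}=\frac1N\sum_{u\notin T}|G^{(T)}_{uu}-\mathfrak m_u|,\qquad
\widetilde\Delta^{(T)}=\frac1N\sum_{u\notin T}\min\{|G^{(T)}_{uu}-\mathfrak m_u|,1\}.
$$
We omit the superscript when $T=\emptyset$. By (2.1), passing from $T'\subset T$ to $T$ increases either quantity by at most $2|T|/k$.

**Theorem 2.1 (Resolvent bound).** *Fix $\varepsilon\in(0,1)$ and $\nu\ge0$. There are constants $C,K$ and an event $\Omega$, not depending on $z$, with $\mathbb P(\Omega^c)\le N^{-\nu-\varepsilon/9}$ and the following property. If $k\ge K\log N$ and*
$$
E^2\ge(1+\nu+\varepsilon)\lambda_\star^2, \tag{2.4}
$$
*then $\mathbb P(\Omega\cap\{\max_x|G_{xx}|>C\})\le N^{-\nu-2}$.*

*Proof of Theorem 1.2.* Take $\eta=K\log N/N$. Apply Theorem 2.1 on an $\eta$-net, of size $O(N)$, of the energies in $I$ that satisfy (2.4). If $|\lambda-E|\le\eta$, the spectral theorem gives $|w_x|^2\le2\eta\operatorname{Im}G_{xx}$. ∎

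### 2.2. Proof strategy

**Large coordinates need low degrees.** By (2.2), a delocalized bound on $Q_T(w|_T)$, namely $4\eta$, holds for every unit eigenvector with eigenvalue within $\eta$ of $E$. If $w$ were large on many vertices of $T$ with many outgoing edges, the random endpoints of those edges would make $Q_T(w|_T)$ too large. Only a lower-tail bound is needed to see this.

**The threshold.** A small connected set contains at most about $\vartheta^2\log N/d=\lambda_\star^2d$ low-degree vertices. A component of large coordinates is therefore nearly a tree of at most this size. Its rescaled adjacency matrix has norm at most about $\lambda_\star$, so above $\lambda_\star$ the eigenvalue equation can be inverted on it.

**Large degrees.** The inversion gives $|G_{xx}|\le C(1+D_x/d)$, which suffices to iterate in $\eta$. A decoupling argument then removes the factor $D_x/d$.

### 2.3. Main estimates

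Proposition 2.2, Lemma 2.3 and Proposition 2.5 are proved in Appendix B, and Lemma 2.4 in Appendix A. None of them uses (2.4).

**Proposition 2.2 (Averaged local law).** *Fix $\Lambda\ge1$ and $\varepsilon_0,\nu'>0$. There is $K$ such that, if $k\ge K\log N$, the following holds with probability at least $1-N^{-\nu'}$. For every $\mathcal X\subset\mathcal V$ with $|\mathcal X|\le N/d^2$,*
$$
\max_{u\notin\mathcal X}|G_{uu}|\le\Lambda\quad\Longrightarrow\quad\sum_{u\notin\mathcal X}|G_{uu}-\mathfrak m_u|\le\varepsilon_0N .
$$

**Lemma 2.3 (One vertex).** *There is $c_0=c_0(\gamma,\kappa)\in(0,1)$ with the following property. Let $x\in T$, $|T|\le\sqrt N$, and $0<\tau\le\min\{d,c_0k\}$. On the event $\widetilde\Delta^{(T)}\le c_0$,*
$$
\mathbb P\big(|G^{(T\setminus\{x\})}_{xx}|>1/c_0\ \big|\ \mathcal G\setminus T\big)\le Ce^{-c_0\tau}.
$$

These two statements prove Theorem 2.1 when $d\ge B\log N$, where $B=(\nu+5)/c_0$, with $\Omega$ the whole space. Suppose that $\eta>1/2$, or that $\max_x|G_{xx}|\le1/c_0$ at height $2\eta$. Then $\max_x|G_{xx}|\le2/c_0$ at height $\eta$. Proposition 2.2 with $\mathcal X=\emptyset$ gives $\Delta\le c_0/2$. Lemma 2.3 with $T=\{x\}$ and $\tau=B\log N$ then restores the bound $1/c_0$ for all $x$. Each of the $O(\log N)$ steps fails with probability $O(N^{-\nu-3})$.

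If $d<\sqrt{\log N}/3$, then $\lambda_\star/\sqrt2>\lambda_{\rm R}$, so Theorems 2.1 and 1.3 are vacuous. From now on we assume
$$
\tfrac13\sqrt{\log N}\le d\le B\log N,\qquad t:=\frac{\log N}{d}\in[B^{-1},9d].
$$
Let $M_0=(2+\nu)\vartheta^2+6B$. A *cluster* is a connected vertex set of size at most $M_0t$.

**Lemma 2.4 (Graph event).** *There are constants $\delta\in(0,1)$ and $M_1\ge1$, and an event $\Omega$ with $\mathbb P(\Omega^c)\le N^{-\nu-\varepsilon/9}$, on which at most $N/d^3$ vertices have degree above $2c_2d$, and every cluster $U$ satisfies:*

- *(a) $\sum_{u\in U}D_u\le M_1\log N$;*
- *(b) the graph induced on $\overline U$ has at most $M_1$ independent cycles;*
- *(c) $\overline U$ contains at most $(1+\nu+\varepsilon/4)\vartheta^2t$ vertices of degree below $2\delta d$.*

*Moreover, the expected number of clusters is at most $N^{1+o(1)}$.*

A vertex of $T$ is *open* if it has at least $\delta d$ neighbors outside $T$, and *closed* otherwise. A *test set* is a set $T=T'\cup Y$, where $|Y|\le2$ and $T'\in\{U,\overline U\}$ for a cluster $U$.

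A closed vertex outside $Y$ of degree at least $2\delta d$ has at least $\delta d/2$ neighbors in $T'$. On $\Omega$, the set $T'$ spans at most $|T'|+M_1$ edges. Hence a test set has $O(\log N)$ vertices, and
$$
\#\{\text{closed vertices of }T\}\le2+(1+\nu+\tfrac\varepsilon4)\vartheta^2t+\frac{4(|T'|+M_1)}{\delta d}=O(t). \tag{2.5}
$$

For $Y\subset\mathcal V$, define the following quantity, which decreases as $Y$ grows:
$$
\mathcal N_Y(\psi)^2=\eta\|\psi\|^2+\eta^{-1}\|((H-E)\psi)|_{Y^c}\|^2+e^{-2d}\|\psi\|_\infty^2 .
$$

**Proposition 2.5 (Truncated mass).** *Fix $\beta\in(0,1)$ and $M\ge1$. There are positive constants $\varepsilon_0,K,C$, independent of $q$, such that the following holds for each fixed integer $q\ge1$.*

*Let $k\ge Kq\log N$, and let $T$ be deterministic with $|T|\le Mq\log N$. There is an exceptional event of probability at most $N^{-Mq}$, independent of the edges inside $T$. Outside it, if $\Delta^{(T)}\le\varepsilon_0$ and $T$ has at most $Mqt$ closed vertices, then*
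$$
\sum_{b\in T\ \mathrm{open}}\min\Big\{|\psi_b|^2,\frac{a^2}{qt}\Big\}\le\beta a^2
\qquad\text{for all }\psi\in\mathbb C^{\mathcal V}\text{ and }a\ge C\mathcal N_T(\psi). \tag{2.6}
$$

**Corollary 2.6.** *For each $\beta\in(0,1)$ there are $\varepsilon_0,K,C$ with the following property. If $k\ge K\log N$, then on $\Omega\cap\{\Delta\le\varepsilon_0\}$, outside an event of probability at most $N^{-\nu-3}$, every test set satisfies (2.6) with $q=1$.*

*Proof.* Consider triples $(U,S,Y)$ in which $U$ is a cluster, every vertex of $S\subset U^c$ is adjacent to $U$, and $|Y|\le2$. Their expected number is at most $N^{3+o(1)}(1+pM_0t)^N\le N^{C'}$. For a deterministic triple, this condition depends only on the edges inside $T=U\cup S\cup Y$. It is therefore independent of the exceptional event for $T$.

Apply Proposition 2.5 with $M\ge C'+\nu+3$, large enough to cover the size of a test set and (2.5). The hypothesis on $\Delta^{(T)}$ follows from (2.1), after halving $\varepsilon_0$ and increasing $K$. Sum over the triples. ∎

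### 2.4. One-step improvement and continuity

The next lemma is deterministic. It is where the threshold enters.

**Lemma 2.7.** *Assume (2.4), $k\ge B\log N$, and $\Omega$. Assume also that every test set satisfies (2.6) with $q=1$ and $\beta=\varepsilon/4$. Let $|Y|\le2$, $\psi\in\mathbb C^{\mathcal V}$ and $\mathcal N=\mathcal N_Y(\psi)$. Let $\rho$ be the norm of $(H-E)\psi$ restricted to $\{y\in Y:\psi_y\ne0\}$. Then every vertex $x$ satisfies*
$$
|\psi_x|\le C\big(1+\sqrt{D_x/d}\big)\mathcal N+C\rho. \tag{2.7}
$$
*If $\psi$ vanishes on $Y\setminus\{x\}$, then also*
$$
\sum_{u\sim x}|\psi_u|\le C\sqrt{D_x+d}\,\mathcal N+C\sqrt d\,|\psi_x|. \tag{2.8}
$$

*Proof.* **The large coordinates.** Take $a=C\mathcal N$, with $C$ from (2.6). Call $u$ *large* if $|\psi_u|^2>a^2/t$. A test set containing $Y$ has at most $\varepsilon t/4$ large open vertices.

Let $Z$ be the component of $x$ in the graph induced on $x$ and the large vertices. For a cluster $U\subset Z$, apply (2.5) to $U\cup Y$ to get
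$$
|U|\le(1+o(1))\big[(1+\nu+\tfrac\varepsilon2)\vartheta^2t+3\big]<\lfloor M_0t\rfloor . \tag{2.9}
$$
Thus $Z$ is itself a cluster and satisfies (2.9).

Now use the test set $\overline Z\cup Y$. No vertex of $\partial Z=\overline Z\setminus Z$ is large, and only $O(t)$ of them are closed. Therefore $\|\psi|_{\partial Z}\|\le C\mathcal N$.

**Inversion on $Z$.** The spectrum of a bipartite graph is symmetric, so $\|A_Z\|^2\le\frac12\operatorname{Tr}A_Z^2\le|Z|+M_1$. We have $E^2d\ge(1+\nu+\varepsilon)\vartheta^2t$ and $E^2d\to\infty$. Hence (2.9) gives $\|A_Z\|\le(1-c)E\sqrt d$. With $Z'=Z\setminus\{x\}$, both matrices
$$
\Xi=(A_Z/\sqrt d-E)^{-1},\qquad\Xi'=(A_{Z'}/\sqrt d-E)^{-1}
$$
have bounded norm. By Lemma 2.4(b), each component of $Z'$ contains at most $M_1+1$ neighbors of $x$. Thus, for $y\in Z'$,
$$
\sum_{u\in Z',\,u\sim x}|\Xi'_{uy}|\le C,\qquad
|\Xi_{xy}|=\frac{|\Xi_{xx}|}{\sqrt d}\Big|\sum_{u\in Z',\,u\sim x}\Xi'_{uy}\Big|\le\frac C{\sqrt d}. \tag{2.10}
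$$

On $Z$, put $h=(A/\sqrt d-E)\psi$ and $g=A(\psi|_{\partial Z})/\sqrt d$. The set $\partial Z$ has at most $M_1\log N$ vertices, each with at most $M_1+1$ neighbors in $Z$. Cauchy–Schwarz gives
$$
\|g\|_1\le C\sqrt t\,\mathcal N\le C\sqrt d\,\mathcal N,\qquad|g_x|\le C\sqrt{D_x/d}\,\mathcal N .
$$
Each coordinate of $(\mathbb EA)\psi/\sqrt d$ is at most $C\sqrt{d/k}\,\mathcal N$ in modulus, and $|Z|d/k\le C$. If $\psi_x\ne0$, then $\psi$ has no zero in $Z$, so $\|h\|\le C\mathcal N+\rho$. Now $\psi|_Z=\Xi(h-g)$ and (2.10) prove (2.7).

Under the hypothesis of (2.8), $Z'$ is disjoint from $Y$. Hence $\|h|_{Z'}\|\le C\mathcal N$, and $\|\Xi'(h|_{Z'})\|_1\le C\sqrt t\,\mathcal N$. Write
$$
\psi|_{Z'}=\Xi'\big((h-g-d^{-1/2}\psi_xAe_x)|_{Z'}\big).
$$
By (2.10) and $|Z|\le Cd$, the neighbors of $x$ in $Z'$ contribute at most $C\sqrt d(\mathcal N+|\psi_x|)$ to (2.8). Those in $\partial Z$ contribute at most $C\sqrt{D_x}\,\mathcal N$. ∎

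**Corollary 2.8.** *Under the assumptions of Lemma 2.7, there are constants $C_0\ge2$ and $c_3\in(0,1)$ such that*
$$
|G_{uu}|\le C_0(1+D_u/d)\qquad\text{for all }u. \tag{2.11}
$$
*Moreover, for all $u\ne o$, all $y$, and every set $J$ of neighbors of $o$,*
$$
|G^{(o)}_{yu}|\le C\log N,\qquad\eta\|G^{(o)}\mathbf 1_J\|^2\le C(D_o+d),\qquad|G^{(o)}_{uu}|\ge c_3\ \text{ if }D_u\le M_1d. \tag{2.12}
$$

*Proof.* Take $\psi=G^{(W)}e_u$, with $W=\emptyset$ or $W=\{o\}$, and $Y=W\cup\{u\}$. Then $\rho\le2$, and Ward's identity gives $\mathcal N^2\le2|\psi_u|+e^{-2d}\|\psi\|_\infty^2$.

By (2.7) and Lemma 2.4(a), $\|\psi\|_\infty\le C\sqrt{\log N}\,\mathcal N+C$. Since $e^{-d}\log N\to0$, this implies $\|\psi\|_\infty\le C\log N$ and then $\mathcal N^2\le2|\psi_u|+o(1)$. Applying (2.7) at $u$ proves (2.11).

Next, $1=(H\psi)_u-z\psi_u$. If $D_u\le M_1d$, then (2.8) and the centering bound above give $1\le C\mathcal N+C|\psi_u|$. Thus $|\psi_u|\ge c_3$.

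Finally, take $\psi=\operatorname{Im}G^{(o)}\mathbf 1_J$ and $Y=\{o\}$, so that $\rho=0$. The first two terms of $\mathcal N^2$ sum to $\langle\mathbf 1_J,\psi\rangle=\eta\|G^{(o)}\mathbf 1_J\|^2$. The third is $o(\mathcal N^2)$ by (2.7). Hence (2.8) at $o$ gives $\langle\mathbf 1_J,\psi\rangle\le C\sqrt{D_o+d}\,\langle\mathbf 1_J,\psi\rangle^{1/2}$. ∎

**Proposition 2.9.** *For every $\varepsilon_0>0$ there is $K$ with the following property. Assume (2.4) and $k\ge K\log N$. On $\Omega$, outside an event of probability $O(N^{-\nu-3}\log N)$, we have $\Delta\le\varepsilon_0$, (2.11) and (2.12). The constants in (2.11) and (2.12) do not depend on $\varepsilon_0$ or $K$.*

*Proof.* We may assume that $\varepsilon_0$ is small enough for Corollary 2.6 with $\beta=\varepsilon/4$. Suppose that $\eta>1/2$, or that (2.11) holds at height $2\eta$. Then $|G_{uu}|\le2C_0(1+D_u/d)$ at height $\eta$.

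Apply Proposition 2.2 with accuracy $\varepsilon_0/2$ and $\mathcal X=\{u:D_u>2c_2d\}$. On $\Omega$, this set contributes $O(t/d^3)=o(1)$ to $\Delta$. Hence $\Delta\le\varepsilon_0$. Corollaries 2.6 and 2.8 now give (2.11) and (2.12) at height $\eta$. Iterate over $O(\log N)$ heights. ∎

### 2.5. Vertices of large degree

*Proof of Theorem 2.1.* We use Proposition 2.9, choosing $\varepsilon_0$ and $K$ last. Let $L\ge9$ be a large constant. By (2.11), it suffices to treat a vertex $o$ of degree $D>Ld$. Since $D\le M_1\log N$, we may assume $t\ge L/M_1$.

Let $S$ be the neighbor set of $o$, and $\Gamma=G^{(o)}$. Call a vertex in the class opposite to $o$ *rich* if it has at least $\delta d$ neighbors other than $o$. For a subset $J$ of that class, set
$$
\phi^J=D^{-1/2}\Gamma\mathbf 1_J,\qquad\Phi_J(\phi)=\sum_{u\in J\ \mathrm{rich}}\min\{|\phi_u|^2,1/t\}.
$$
Call $J$ *tame* if $|J|\le M_1\log N$ and at most $M_0t$ of its vertices are not rich. Every $J\subset S$ is tame, and by (2.12) it satisfies
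$$
\eta\|\phi^J\|^2\le C_1,\qquad\|\phi^J\|_\infty\le(\log N)^2. \tag{2.13}
$$

Suppose $T\supset J$ consists of $o$ and vertices of the opposite class. Its rich vertices are then open. If $T$ satisfies (2.6), then at most $\beta qt$ of them exceed the cutoff there. Thus, under (2.13),
$$
\Phi_{T\setminus\{o\}}(\phi^J)\le\beta q+C^2\mathcal N_T(\phi^J)^2,\qquad\mathcal N_T(\phi^J)^2\le2\eta\|\phi^J\|^2+o(1). \tag{2.14}
$$

**Step 1: off-diagonal terms.** Put $\beta_1=c_3^2/36$. We claim that, outside an event of probability $N^{-\nu-3}$, every such $o$ satisfies
$$
\Phi_{S\setminus J}(\phi^J)\le\beta_1\qquad\text{for all }J\subset S. \tag{2.15}
$$

Fix $o$, the number $D$, and a deterministic set $J$. Let $\mathcal H$ be the event that $J$ is tame, (2.13) holds, and $\Delta^{(o)}\le2\varepsilon_0$. This event depends only on $\mathcal G\setminus\{o\}$.

Let $S_1,\dots,S_q$ be independent Bernoulli($p$) subsets of the opposite class minus $J$, independent of $\mathcal G$. Call $S_i$ *bad* if it is tame and $\Phi_{S_i}(\phi^J)>\beta_1$. Jensen's inequality gives
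$$
\mathbb P(\mathcal H,\ S_1\text{ bad})^q\le\mathbb P(\mathcal H,\ S_1,\dots,S_q\text{ all bad}). \tag{2.16}
$$

Fix a large integer $\nu'$. The overlap $V=\sum_i|S_i|-|\bigcup_iS_i|$ satisfies
$$
\mathbb EN^{V/2}\le(1+2^qp^2\sqrt N)^N\le2.
$$
So $V\le2q\nu'$ except with probability $2N^{-q\nu'}$. Choose $L$ so that $t\ge4\nu'/\beta_1$. If all $S_i$ are bad and $V\le2q\nu'$, then $T=\{o\}\cup J\cup\bigcup_iS_i$ satisfies
$$
\Phi_{T\setminus\{o\}}(\phi^J)\ge q\beta_1-V/t\ge q\beta_1/2 .
$$

Conditionally on the sets $S_i$, apply Proposition 2.5 to $T$, with $\beta=\beta_1/4$ and $M=\max\{3M_0,3M_1,\nu'\}$. Tameness gives the bounds on $|T|$ and on its closed vertices. The bound on $\Delta^{(T)}$ follows from $\mathcal H$ and (2.1). Outside the exceptional event, (2.14) gives
$$
\Phi_{T\setminus\{o\}}(\phi^J)\le q\beta_1/4+C^2(2C_1+1).
$$
Since $C$ does not depend on $q$, the last two bounds are incompatible for a large fixed $q$. Hence (2.16) yields $\mathbb P(\mathcal H,\ S_1\text{ bad})\le3N^{-\nu'}$.

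Given $J\subset S$, the set $S\setminus J$ has the law of $S_1$ and is independent of $\mathcal G\setminus\{o\}$. Also $\sum_J\mathbb P(J\subset S)\le(1+p)^N\le N^{CB}$. Summing over $J$, $D$ and $o$ proves (2.15) if $\nu'$ is large enough.

**Step 2: the diagonal survives.** At most $t$ neighbors of $o$ have degree above $M_1d$. Otherwise $\lceil t\rceil$ of them, together with $o$, would form a cluster violating Lemma 2.4(a). Since $t\le9d$, for large $L$ at least $D/2$ vertices $u\in S$ are rich and satisfy $|\Gamma_{uu}|\ge c_3$.

Let $J$ be a uniformly random subset of $S$. For $u\in S$,
$$
D^{-1/2}\Gamma_{uu}=\phi^S_u-\phi_u^{J\setminus\{u\}}-\phi_u^{S\setminus(J\cup\{u\})}.
$$
The last two terms have the same law and are independent of whether $u\in J$. Take truncated squares, sum over rich $u$, and average over $J$. Using $D\ge t$ and (2.15), we obtain
$$
c_3^2/2\le3\Phi_S(\phi^S)+12\,\mathbb E_J\Phi_{S\setminus J}(\phi^J)\le3\Phi_S(\phi^S)+12\beta_1 .
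$$
Thus $\Phi_S(\phi^S)\ge2\beta_1$.

Apply Corollary 2.6, with $\beta=\beta_1$, to the test set $\{o\}\cup S$. Then (2.14) with $q=1$ gives $\eta\|\phi^S\|^2\ge c$. For large $K$, it follows that
$$
\sqrt\eta\,\|\Gamma He_o\|\ge\sqrt{cD/d}-C\sqrt{d/k}\ge\sqrt c .
$$
The Ward and Schur identities give $|G_{oo}|\le1/c$. ∎

## 3. The Giant Component

Take $\nu=0$ in Lemma 2.4. If $d\ge2\vartheta\sqrt{\log N}/\kappa$, Theorem 1.2 covers all of $I$. We may therefore assume $d\asymp\sqrt{\log N}$, so that $t\asymp d$. Fix $\eta=N^{-1+\varsigma/2}$ and $E\in I$.

### 3.1. Local law below the threshold

**Lemma 3.1.** *For each fixed $\varepsilon_0>0$, we have $\widetilde\Delta\le\varepsilon_0$ with probability at least $1-N^{-3}$.*

*Proof.* We first show that, at any fixed height between $\eta$ and $1$, the following holds with probability at least $1-N^{-4}$:
$$
\widetilde\Delta\le c_0/2\quad\Longrightarrow\quad\#\{u:|G_{uu}|>1+1/c_0\}\le N/d^2. \tag{3.1}
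$$
Choose $r=\lceil\log N\rceil$ distinct random vertices $x_1,\dots,x_r$, independently of $\mathcal G$, and put $T_i=\{x_1,\dots,x_i\}$. Let $\mathcal B_i$ be the event that $\widetilde\Delta^{(T_i)}\le c_0$ and $|G^{(T_{i-1})}_{x_ix_i}|>1/c_0$. Restore the vertices in reverse order. Lemma 2.3 with $\tau=d$ gives $\mathbb P(\bigcap_i\mathcal B_i)\le(Ce^{-c_0d})^r$.

Now fix a graph violating (3.1). By (2.1), deleting $T_{i-1}$ moves only $o(N/d^2)$ diagonal entries by more than $1$. So $\bigcap_i\mathcal B_i$ has conditional probability at least $(2d^2)^{-r}$. Hence (3.1) fails with probability at most $(2Cd^2e^{-c_0d})^r\le N^{-4}$.

Finally, assume $\varepsilon_0\le c_0/2$ and descend through dyadic heights. At each step use (2.1), then Proposition 2.2 with $\Lambda=2+2/c_0$ and accuracy $\varepsilon_0/2$, and then (3.1). ∎

### 3.2. Large coordinates and the Perron vector

**Lemma 3.2.** *On $\Omega$, outside an event of probability $O(N^{-3})$, the following holds for every cluster $U$ and every unit eigenvector $w$ with $|\lambda-E|\le\eta$. All but at most $\varepsilon t/4$ open vertices $b$ of $U$ satisfy*
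$$
|w_b|\le(\log N)^2\Big(\sqrt\eta+k^{-1/4}\max_{y\in U}|w_y|\Big).
$$

*Proof.* Fix a deterministic set $U$ with $|U|\le M_0t$, and condition on $\mathcal G\setminus U$. By Lemma 3.1 and (2.1), it suffices to treat the case $\widetilde\Delta^{(U)}\le2\varepsilon_0$, with $\varepsilon_0$ small. Write $R=R_U$. Call $u\notin U$ *typical* if $|G^{(U)}_{uu}-\mathfrak m_u|\le s_0$. In that case $s_0\le\|Re_u\|^2\le C$.

The number of edges from $U$ to atypical vertices is binomial with mean at most $C\varepsilon_0\log N$. For small $\varepsilon_0$, it is at most $\varepsilon\delta\log N/8$ except with probability $N^{-5}$. Then all but $\varepsilon t/4$ open vertices have at least $\delta d/2$ typical neighbors.

Reveal these edges. Let $P$ project onto the span of $R\mathbf 1_{\mathcal V_1}$, $R\mathbf 1_{\mathcal V_2}$, and the vectors $Re_u$ for atypical neighbors $u$ of $U$. Its rank is at most $\log N$.

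Call a typical vertex $u$ *skew* if $\|PRe_u\|>k^{-1/4}$. Since $\sum_u\|PRe_u\|^2\le(\log N)/\eta$, there are at most $Nk^{-1/2}\log N$ skew vertices. Call distinct typical vertices $u,y$ *linked* if $|\langle Re_u,Re_y\rangle|>k^{-1/4}$. By Ward's identity, each typical vertex is linked to at most $CNk^{-1/2}$ others.

Typical vertices are adjacent to $U$ independently, each with probability at most $C\log N/N$. For fixed $j$, the probability that the neighbors of $U$ contain $j$ skew vertices, or a forest of $j$ links, is therefore $O((k^{-1/2}\log^2N)^j)$. This is below $N^{-5}$ for large $j$. Otherwise, at most $3j$ neighbors are skew or linked to another neighbor.

These events are independent of the edges inside $U$. Summing over clusters costs a factor $N^{1+o(1)}$.

By Lemma 2.4(b), at most $M_1$ outside vertices have two neighbors in a cluster $U$. So each remaining open vertex $b$ has a typical neighbor $u$ that is not skew, is not linked to another neighbor of $U$, and has no other neighbor in $U$.

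Pair $RH(w|_U)$ with $(1-P)Re_u$. The centering terms and the atypical neighbors contribute zero. The edge $bu$ contributes at least $s_0|w_b|/(2\sqrt d)$ in modulus. Each of the at most $M_1\log N$ other edges contributes at most $Ck^{-1/4}d^{-1/2}\max_U|w|$. By (2.2), the total is $O(\sqrt\eta)$. This proves the bound. ∎

*Proof of Theorem 1.3.* Apply Lemma 3.2 on an $\eta$-net of $I$. Let $w$ be as in the theorem, and let $x$ maximize $|w_x|$ on the giant. Put
$$
\theta=(\log N)^2\big(\sqrt\eta+k^{-1/4}|w_x|\big),
$$
and call $y$ *large* if $|w_y|>\theta$.

By Lemma 3.2 and (2.5), a cluster in the giant with at most two non-large vertices has size at most $(1+\varepsilon/2+o(1))\vartheta^2t$. This is less than $\lfloor M_0t\rfloor$. The same bound therefore holds for every connected subset of the giant with at most two non-large vertices.

In particular, the component of $x$ among $x$ and the large vertices is not the whole giant. It has a non-large outside neighbor $u$. Let $Z$ be the component of $x$ among $x$, $u$ and the large vertices. Then $u\in Z$, and $Z$ spans at most $|Z|+M_1\le(2-c)\lambda^2d$ edges.

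The squares of the positive eigenvalues of $A_Z$ sum to its number of edges. So every eigenvalue except the largest one, $\mu$, is at most $(1-c')\lambda\sqrt d$. No vertex of $\overline Z\setminus Z$ is large, so the eigenvalue equation gives
$$
\|(A_Z/\sqrt d-\lambda)w|_Z\|\le\frac{M_1\theta\log N}{\sqrt d}+C\sqrt{\frac{|Z|d}{N}}\le\theta\log N.
$$
Consequently $w|_Z=\alpha v+O(\theta\log N)$ for some scalar $\alpha$, where $v$ is the positive unit Perron vector of $A_Z$.

The coordinate $u$ gives $|\alpha|v_u\le C\theta\log N$. For adjacent $y,y'\in Z$ we have $v_{y'}\le\mu v_y$. Hence
$$
v_x\le\mu^{|Z|}v_u\le e^{Cd\log d}v_u=N^{o(1)}v_u.
$$
Thus $|w_x|\le N^{o(1)}\theta$. Absorbing the term $k^{-1/4}|w_x|$ gives $|w_x|^2\le N^{o(1)}\eta\le N^{-1+\varsigma}$. ∎

## 4. Proof of the Transition Theorem

*Proof of Theorem 1.4.* We may assume $d\le C\sqrt{\log N}$, and $F\asymp d$.

Suppose $x_1,x_2\in\mathcal V_2$ have sets $J_1,J_2$ of $F$ leaves each, and the same remaining neighbors. Put
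$$
w=\tfrac12(e_{x_1}-e_{x_2})+\frac{\mathbf 1_{J_1}-\mathbf 1_{J_2}}{2\sqrt F}.
$$
This unit vector satisfies $Aw=\sqrt Fw$. Its coordinates sum to zero in each class, so $Hw=\lambda w$. It remains to find such a pair.

Fix $O\subset\mathcal V_1$ with $|O|=\lfloor n/2\rfloor$, and put $n'=n-|O|$. Let $Z_F$ count the components of $\mathcal G\setminus O$ that are stars with center in $\mathcal V_2$ and $F$ leaves. Then
$$
\mathbb EZ_F=m\binom{n'}Fp^F(1-p)^{n'-F+F(m-1)}=Ne^{-c_1dF+O(d)}=N^{1-\lambda^2/\lambda_\star^2+o(1)}.
$$
Distinct components are disjoint, and two disjoint stars share $2F$ required non-edges. Hence $\operatorname{Var}Z_F\le\mathbb EZ_F+CpF(\mathbb EZ_F)^2$. By Chebyshev's inequality, $Z_F\ge\mathbb EZ_F/2$ except with probability $N^{-c}$.

In case 1, there are $N^{\varepsilon-o(1)}$ or more stars. Each center independently has no neighbor in $O$ with probability $e^{-O(d)}=N^{-o(1)}$. So two stars remain isolated in $\mathcal G$, except with probability $N^{-c}$.

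In case 2, first reveal the edges between $O$ and the giant component of $\mathcal G\setminus O$. With probability $1-o(1)$, the set $O'$ of vertices attached to that component has size at least $|O|/2$ and lies in the giant of $\mathcal G$. This event does not depend on $F$.

Independently, with probability $N^{-o(1)}$, each center has exactly one neighbor in $O$ and that neighbor lies in $O'$. Except with probability $N^{-c}$, this gives at least $N^{1/2+\varepsilon/3}$ centers with independent uniform neighbors in $O'$. By the birthday bound, two of them share a neighbor, except with probability $\exp(-N^{\varepsilon/2})$. They form the required pair in the giant.

A union bound over the $O(d)$ values of $F$ finishes the proof. ∎

## Appendix A. Properties of Bipartite Erdős–Rényi Graphs

*Proof of Lemma 2.4.* The expected number of subtrees with $r=O(t)$ vertices is at most
$$
\binom Nrr^{r-2}p^{r-1}\le N(Cd)^r=N^{1+o(1)},
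$$
because $t\log d=o(\log N)$. This bounds the expected number of clusters. We take union bounds over such trees. Conditioning on a tree leaves all other edges independent.

(a) Given a spanning tree of $U$, the number of further edges meeting $U$ is binomial with mean $O(\log N)$. For large $M_1$, Chernoff's bound makes the total failure probability at most $N^{-\nu-1}$.

(b) Extend a spanning tree of $U$ to $\overline U$ by attaching leaves. If $j$ further edges are present, some subtree on at most $M_0t+2j$ vertices has $j$ extra edges. This has probability at most $N^{1+o(1)}(Ct^2p)^j=N^{1-j+o(1)}$. Take $j=\lceil\nu\rceil+3$ and $M_1\ge j$.

(c) Let $j=\lfloor(1+\nu+\varepsilon/4)\vartheta^2t\rfloor+1$. A violation gives a subtree with $r\le M_0t+j$ vertices, $j$ of which have degree below $2\delta d$. The edges leaving the tree from distinct vertices are independent. Given $\varepsilon'>0$, Chernoff's bound gives, for small $\delta$,
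$$
\mathbb P(\operatorname{Bin}(m-r,p)<2\delta d)\le e^{-(1-\varepsilon')c_1d}.
$$
This covers both classes, since $n\ge m$. There are at most $2^r=N^{o(1)}$ choices of the $j$ vertices. For small $\varepsilon'$, the total probability is at most
$$
N^{1+o(1)-(1-\varepsilon')(1+\nu+\varepsilon/4)}\le N^{-\nu-\varepsilon/8}.
$$

Finally, $\mathbb P(D_u>2c_2d)\le e^{-cd}$, and the degrees within a class are independent. Hoeffding's inequality bounds the number of these vertices by $N/d^3$, with superpolynomially small failure probability. ∎

## Appendix B. Deferred Proofs in Section 2

### B.1. The averaged local law

*Proof of Proposition 2.2.* Let $\chi$ be the nearest-point projection of $\mathbb C$ onto the disc of radius $\Lambda$. For a resolvent $\Gamma$, let $s_j(\Gamma)$ be the average of $\chi(\Gamma_{uu})$ over $\mathcal V_j$.

Put $r=\lceil(\nu'+1)\log N\rceil$ and $\alpha=2r/k$, which is small when $K$ is large. Call $\Gamma$ *regular* if there is a set $\mathcal X$ with
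$$
|\mathcal X|\le N/d^2,\qquad\sum_{u\notin\mathcal X}|\Gamma_{uu}-\chi(\Gamma_{uu})|\le\alpha N .
$$
If $G$ satisfies the hypothesis of the proposition, then $G^{(T)}$ is regular for all $|T|\le r$, by (2.1).

**One row.** Let $x\in T\subset\mathcal V_j$, and condition on $\mathcal G\setminus T$. Suppose $\Gamma=G^{(T)}$ is regular, and fix a corresponding set $\mathcal X$. Let $f$ be the restriction of $He_x$ to $\mathcal X^c$.

With probability $1-O(1/d)$, the vertex $x$ has no neighbor in $\mathcal X$. Then $He_x=f+f_0$, where $f_0$ is deterministic and $\|f_0\|^2\le C/N$. Both $\langle f_0,\Gamma f_0\rangle$ and $\langle f,\Gamma f_0\rangle$ are $O(1/k)$ in $L^2$.

By Ward's identity, the off-diagonal part of $\langle f,\Gamma f\rangle$ has second moment at most
$$
CN^{-2}\sum_{u\notin\mathcal X}\frac{\operatorname{Im}\Gamma_{uu}}{\eta}\le\frac{C_\Lambda}{k}.
$$
For $u\in\mathcal V_{j'}\setminus\mathcal X$, we have $\mathbb Ef_u^2=p(1-p)/d$ and $\operatorname{Var}f_u^2\le p/d^2$. So the diagonal part differs from $c_js_{j'}(\Gamma)$ by at most $C\alpha+o(1)$ in $L^1$.

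Fix $\zeta\in(0,1)$. For large $K$, Markov's inequality now gives
$$
\mathbb P\big(|\langle He_x,\Gamma He_x\rangle-c_js_{j'}(\Gamma)|>\zeta/2\ \big|\ \mathcal G\setminus T\big)\le\frac{\zeta}{2e}. \tag{B.1}
$$

**Amplification.** Choose distinct random vertices $x_1,\dots,x_r\in\mathcal V_j$, independently of $\mathcal G$. Put $G_i=G^{(\{x_1,\dots,x_i\})}$. Let $\mathcal B_i$ be the event that $G_i$ is regular and the deviation in (B.1) occurs for $(x_i,G_i)$. Restoring the vertices in reverse order gives $\mathbb P(\bigcap_i\mathcal B_i)\le(\zeta/2e)^r$.

Call $u\in\mathcal V_j$ *bad* if
$$
|1+(z+c_js_{j'}(G))G_{uu}|>\zeta(1+|G_{uu}|).
$$
Fix a graph that satisfies the hypothesis and has at least $\zeta|\mathcal V_j|$ bad vertices. By (2.1), we have $|s_{j'}(G_i)-s_{j'}(G)|\le C\alpha$. Also, at most $\sqrt\alpha N$ diagonal entries of $G_{i-1}$ differ from those of $G$ by more than $\sqrt\alpha$.

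Given the earlier choices, $x_i$ is therefore bad and outside this last set with probability at least $\zeta/2$. In that case, for small $\alpha$, the entry $g_i=(G_{i-1})_{x_ix_i}$ satisfies
$$
|1+(z+c_js_{j'}(G_i))g_i|>\tfrac\zeta2|g_i|.
$$
By the Schur identity, $\mathcal B_i$ occurs. So $\bigcap_i\mathcal B_i$ has conditional probability at least $(\zeta/2)^r$. Such graphs therefore have total probability at most $e^{-r}$.

**Stability.** Outside these two events, one for each class, the hypothesis implies
$$
\frac1{|\mathcal V_j|}\sum_{u\in\mathcal V_j}|1+(z+c_js_{j'}(G))\chi(G_{uu})|\le C_\Lambda\zeta,\qquad j=1,2. \tag{B.2}
$$
Thus $(s_1(G),s_2(G))$ is bounded, has nonnegative imaginary parts, and solves (2.3) up to $C_\Lambda\zeta$. By compactness and uniqueness, it tends to $(\mathfrak m_1,\mathfrak m_2)$ uniformly in $z$ as $\zeta\to0$. Substituting this into (B.2) proves the claim for small $\zeta$. ∎

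### B.2. Characteristic functions

Condition on $\mathcal G\setminus T$. Let $g$ be an independent standard Gaussian vector and $\xi=R_Tg$. For real $v\in\mathbb R^T$,
$$
e^{-\tau Q_T(v)/2}=\mathbb E_g\,e^{\mathrm i\sqrt\tau\langle\xi,Hv\rangle}. \tag{B.3}
$$
Let $\varphi_j(\sigma)$ be the average of $e^{\mathrm i\sigma\xi_u}$ over $u\in\mathcal V_j\setminus T$.

**Lemma B.1.** *There is $c_*=c_*(\gamma,\kappa)>0$ with the following property. For each $\omega\ge1$ there are $\varepsilon_\omega,c_\omega>0$ such that, if $|T|\le\sqrt N$ and $\widetilde\Delta^{(T)}\le\varepsilon_\omega$, then for every $\sigma\ge0$,*
$$
\mathbb P_g\big(|\varphi_j(\sigma)|>e^{-c_*\min\{\sigma^2,\omega\}}\big)\le4e^{-c_\omega k}.
$$

*Proof.* First let $\sigma\ge1$, and put $\sigma_0^2=\min\{\sigma^2,\omega\}$. Write $\sigma g=\sigma_0g_1+(\sigma^2-\sigma_0^2)^{1/2}g_2$ with independent standard Gaussian vectors, and condition on $g_2$.

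All but $\varepsilon_\omega N/s_0$ vertices outside $T$ have $\|R_Te_u\|^2\ge s_0$. Hence $|\mathbb E_{g_1}\varphi_j(\sigma)|\le e^{-s_0\sigma_0^2/2}+C\varepsilon_\omega$. As a function of $g_1$, the average $\varphi_j(\sigma)$ has Lipschitz constant at most $C\sigma_0\|R_T\|/\sqrt N\le C\sqrt{\omega/k}$. For small $\varepsilon_\omega$, Gaussian concentration gives $|\varphi_j(\sigma)|\le e^{-s_0\sigma_0^2/4}$ with the stated probability.

For $0<\sigma<1$, choose an integer $r$ with $1\le r\sigma\le2$. Apply $1-\cos ry\le r^2(1-\cos y)$ to $y=\sigma\xi_u-\arg\varphi_j(\sigma)$ and average. With the stated probability,
$$
1-|\varphi_j(\sigma)|\ge r^{-2}(1-|\varphi_j(r\sigma)|)\ge\tfrac14(1-e^{-s_0/4})\sigma^2 .
$$
Take $c_*=(1-e^{-s_0/4})/4$. ∎

*Proof of Lemma 2.3.* Use (B.3) with $v=e_x$, and average over the edges of $x$. We have $|1-p+pe^{\mathrm iy}|\le e^{-p(1-p)(1-\cos y)}$. Lemma B.1, with $\omega=1$ and $\sigma^2=\tau/d$, gives
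$$
\mathbb Ee^{-\tau Q_T(e_x)/2}\le e^{-c\tau}+4e^{-c'k}\le5e^{-c\tau}
$$
if $c_0$ is small. Thus $Q_T(e_x)\ge c$ except with probability $5e^{-c\tau/2}$. The Schur identity gives $|G^{(T\setminus\{x\})}_{xx}|\le1/Q_T(e_x)$. Take $c_0\le c/2$. ∎

### B.3. The truncated mass estimate

*Proof of Proposition 2.5.* Separating real and imaginary parts and halving $\beta$, we may assume that $\psi$ is real. Put $\ell=q\log N$ and $Q=Q_T$. For $v\in\mathbb R^T$, set
$$
\Psi(v)=\sum_{b\ \mathrm{open}}\min\{v_b^2,d/\ell\}.
$$
Let $\omega$ be a large constant. Condition on $\mathcal G\setminus T$, with $\Delta^{(T)}\le\varepsilon_0:=\min\{\varepsilon_\omega,1\}$. The constants $C_2,C_3,c_4$ below depend on neither $\omega$ nor $q$. No step uses the edges inside $T$.

**Column sizes.** The variables $Q(e_b)$, $b\in T$, are independent, and
$$
\mathbb EQ(e_b)\le\frac pd\operatorname{Im}\operatorname{Tr}G^{(T)}\le C.
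$$
By Markov's inequality, except with probability $e^{-2M\ell}$,
$$
\prod_{b\in T}(1+Q(e_b))\le e^{C_2\ell}. \tag{B.4}
$$
Let $D'_b$ be the number of neighbors of $b$ outside $T$. Except with probability $|T|e^{-\ell^2}$, all $D'_b$ are at most $\ell^2$.

**One vector.** Condition on such degrees $D'_b$, with at most $M\ell/d$ closed vertices. We do not condition on (B.4). The neighbor sets are now independent and uniform. Replacing them by samples with replacement costs at most a factor $2$ in nonnegative expectations, since $\sum_b(D'_b)^2=o(N)$.

Use (B.3) with $\tau=\omega\ell$, and put $\sigma_b^2=\omega\ell v_b^2/d$. Let $j(b)$ be the class opposite to $b$. Lemma B.1 gives
$$
\mathbb Ee^{-\omega\ell Q(v)/2}\le2\,\mathbb E_g\prod_{b\ \mathrm{open}}|\varphi_{j(b)}(\sigma_b)|^{D'_b}
\le2e^{-c_*\delta\omega\ell\Psi(v)}+8|T|e^{-c_\omega k}.
$$
Choose $K$ large in terms of $\omega$ and $M$. The right side is then at most $3e^{-c_4\omega\ell}$ whenever $\Psi(v)\ge\beta/4$.

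**Integration over vectors.** Define
$$
\mathcal K=\{v\in\mathbb R^T:\|v\|_\infty\le2e^d,\ \beta/4\le\Psi(v)\le4\}.
$$
For $v\in\mathcal K$, at most $(M+4)\ell/d$ coordinates are closed or satisfy $v_b^2>d/\ell$. There are at most $2^{|T|}$ choices for this set. The remaining $i$ coordinates lie in a ball of radius $2$, whose volume is at most $(8\pi e/i)^{i/2}\le\ell^{-i/2}e^{4\pi\ell}$. Since $4\sqrt\ell\le e^d$,
$$
\operatorname{vol}\mathcal K\le\ell^{-|T|/2}\,2^{|T|}e^{4\pi\ell}\,(4e^d\sqrt\ell)^{(M+4)\ell/d}\le\ell^{-|T|/2}e^{C_3\ell}.
$$
By Fubini's theorem and Markov's inequality, except with probability $e^{-2M\ell}$,
$$
\int_{\mathcal K}e^{-\omega\ell Q(v)/2}\,\mathrm dv\le3\ell^{-|T|/2}e^{(C_3+2M-c_4\omega)\ell}. \tag{B.5}
$$
The three exceptional events have total probability at most $e^{-M\ell}=N^{-Mq}$.

**All vectors.** Outside these events, suppose that some $v^*$ satisfies
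$$
\|v^*\|_\infty\le e^d,\qquad\Psi(v^*)=\beta,\qquad Q(v^*)\le1/\omega. \tag{B.6}
$$
Consider the box centered at $v^*$ with half-widths $(\omega\ell(1+Q(e_b)))^{-1/2}$. Its points lie within distance $\sqrt{M/\omega}$ of $v^*$. Since $\sqrt\Psi$ is $1$-Lipschitz, the box lies in $\mathcal K$ once $\omega\ge4M/\beta$.

The mean of the quadratic form $Q$ on this box is at most $(1+M)/\omega$. By Jensen's inequality and (B.4), the integral in (B.5) is at least
$$
\ell^{-|T|/2}\exp\big(-\tfrac12(M\log\omega+C_2+1+M)\ell\big).
$$
For large $\omega$ this contradicts (B.5). So no vector satisfies (B.6).

Finally, let $\psi\ne0$ and $a\ge\sqrt{2\omega}\,\mathcal N_T(\psi)$. By (2.2), the vector $v=\psi|_T/a$ has $Q(v)\le1/\omega$ and $\|v\|_\infty\le e^d$. If $\Psi(v)>\beta$, scaling $v$ down would give a vector satisfying (B.6). Hence $\Psi(v)\le\beta$, which is (2.6). ∎
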